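\documentclass[a4paper,oneside,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}
\frenchspacing

\title[Beta-shifts of Salem numbers]{A short proof of the Lindenstrauss--Schmidt theorem on beta-shifts of Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\beta$ be a Salem number with minimal polynomial $f$ of degree $m$, and let $\alpha$ be the associated automorphism of $\TT^m$. Lindenstrauss and Schmidt constructed an $\alpha$-invariant measure from every invariant measure on the two-sided beta-shift for which a certain cocycle is a coboundary. They proved that the coding map is almost everywhere countable-to-one, that it preserves entropy, and that the resulting measure is singular.

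We give a short proof of this theorem. If $f$, acting as a difference operator, sends a real sequence of at most linear growth into the beta-shift, then $m$ consecutive terms of the sequence determine all later terms up to two choices. The theorem follows from this by counting lattice points in a cube.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic toral automorphisms can be coded by arithmetic means. The method goes back to Vershik \cite{Ver}: one uses a bounded integer sequence as the coefficients of a series whose terms run through a homoclinic orbit. It has led to sofic covers of all irreducible hyperbolic toral automorphisms (cf. \cite{KV} and \cite{S1}). For the companion matrix of a Pisot unit $\beta$, the two-sided beta-shift $V_\beta$ is such a cover, and the coding map is finite-to-one (cf. \cite{SV} and \cite{S1}).

Now let $\beta$ be a \emph{Salem number}, i.e. a real algebraic integer $>1$ whose other conjugates lie in the closed unit disc, at least one of them on its boundary. The companion matrix of its minimal polynomial $f$ defines a nonexpansive automorphism $\alpha$ of $X\cong\TT^m$, which acts isometrically on a dense \emph{central subgroup} $X^{(0)}$ and has no nonzero homoclinic points. Lindenstrauss and Schmidt \cite{LS} used one-sided homoclinic points instead. Their coding map commutes with the shift $\bar\sigma$ only up to a cocycle $\mathsf d$ in the central direction, and they removed this defect in two ways. If $\mathsf d$ is the coboundary of a Borel map $\mathsf b$ with respect to a shift-invariant measure $\nu$, in which case $\nu$ is called \emph{weakly $\mathsf d$-bounded}, then adding $\mathsf b$ gives a $\nu$-a.e. equivariant map $\xi^*_{\mathsf b}\colon V_\beta\longrightarrow X$. Alternatively, the skew product $(\tilde Y_\beta,\tilde\sigma)$ over $V_\beta$ defined by $\mathsf d$ admits an equivariant map $\tilde\xi\colon\tilde Y_\beta\longrightarrow X$. The definitions are recalled in Sections \ref{s:coding} and \ref{s:beta}.

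The purpose of this paper is to give a short proof of the main theorem of \cite{LS}, in both of its forms.

\begin{theo}[{\cite[Theorem 6.3]{LS}}]
\label{t:main}
Let $\beta$ be a Salem number, let $\nu$ be a weakly $\mathsf d$-bounded shift-invariant probability measure on $V_\beta$, and put $\mu=(\xi^*_{\mathsf b})_*\nu$.
\begin{enumerate}
\item There is a Borel set $V'\subset V_\beta$ with $\nu(V')=1$ such that $V'\cap(\xi^*_{\mathsf b})^{-1}(x+X^{(0)})$ is countable for every $x\in X$. In particular, $\xi^*_{\mathsf b}$ is countable-to-one $\nu$-a.e.
\item The $\alpha$-invariant measure $\mu$ and the Haar measure $\lambda_X$ of $X$ are mutually singular.
\item $h_\nu(\bar\sigma)=h_\mu(\alpha)$.
\end{enumerate}
\end{theo}

\begin{theo}[{\cite[Theorem 1.2]{LS}}]
\label{t:entropy}
If $\beta$ is a Salem number, then $h_{\tilde\mu}(\tilde\sigma)=h_{\tilde\xi_*\tilde\mu}(\alpha)$ for every $\tilde\sigma$-invariant probability measure $\tilde\mu$ on $\tilde Y_\beta$.
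\end{theo}

We have stated Theorem \ref{t:main} (1) in the strong form which is obtained in the course of the original proof. By \cite[Theorem 7.1]{LS}, which we neither use nor reprove, these theorems apply to measures with entropy arbitrarily close to $\log\beta$. For their context we refer to the surveys \cite{S2} and \cite{Smyth}.

The only earlier proof we know of is the one in \cite{LS}. It exhausts the preimage of a coset of $X^{(0)}$, up to a null set, by a two-parameter family of sets. Its main step bounds the number of words which occur in such a set between two times at which $\mathsf b$ is small. This is done by cutting and regluing sequences according to their lexicographic order (\cite[Proposition 5.1 and Lemma 6.5]{LS}). A density argument in both directions of time then converts the bound on words into a bound on points (\cite[Lemma 6.6]{LS}).

Our proof does without this surgery, and without any estimate involving $\mathsf d$ or $\mathsf b$. We work with the real sequences $y$ of at most linear growth for which $f(\bar\sigma)y\in V_\beta$; on these the coding map is reduction modulo $1$. A telescoping sum shows that $m$ consecutive terms of $y$ determine all later terms up to two choices (Lemma \ref{l:future}). Hence, out of finitely many sequences over the same point of $X$, at most $2(2M+1)^m$ can pass through the cube $[-M,M]^m$ at a given time in the remote past. Only countably many sequences in a fibre can therefore visit a cube with positive frequency, whereas almost every sequence does so by the ergodic theorem. The same count bounds the multiplicity explicitly for ergodic measures (Corollary \ref{c:ergodic}).

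The use of frequencies of visits, and the application of Fubini's theorem which leads from (1) to (2), are taken from \cite{LS}. Shifting the points of a fibre until their futures differ is the classical way of showing that a right-resolving code is bounded-to-one (cf. \cite[Chapter 8]{LM}). The factorization $f=(u-\beta)g$ in Lemma \ref{l:future} is familiar from the connection between beta-expansions and shift radix systems (cf. \cite[Section 2.1]{KT}). Our contribution is the observation that this lemma replaces the combinatorial part of the original proof. From \cite{LS} we take definitions, but no results.

\section{Coding by one-sided homoclinic points}
\label{s:coding}

This section recalls the construction in \cite[Sections 2 and 4]{LS}. Let $f=f_0+\dots+f_mu^m\in\ZZ[u]$ be an irreducible noncyclotomic polynomial with a root of absolute value $1$. We write $(\bar\sigma y)_n=y_{n+1}$ for the shift on $\RR^\ZZ$, and $\rho\colon\RR^\ZZ\longrightarrow\TT^\ZZ$ for reduction modulo $1$. All sequence spaces carry the topology of coordinate-wise convergence. Put
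$$
X=\{\rho(y):y\in\RR^\ZZ,\ f(\bar\sigma)y\in\ZZ^\ZZ\},
$$
and let $\alpha$ be the shift on this compact group. If $f$ is the minimal polynomial of a Salem number, then $m$ consecutive coordinates identify $X$ with $\TT^m$ and $\alpha$ with the companion matrix of $f$.

Let $\ell^*$ be the space of all $y\in\RR^\ZZ$ with $\sup_n|y_n|/(|n|+1)<\infty$, and set
$$
W^{(0)}=\{w\in\ell^*:f(\bar\sigma)w=0\},\qquad X^{(0)}=\rho(W^{(0)}).
$$
The roots $\omega$ of $f$ are simple, so $W^{(0)}$ is spanned by the real and imaginary parts of the sequences $(\omega^n)$ with $|\omega|=1$. Thus $W^{(0)}$ is a nonzero finite-dimensional space of \emph{bounded} sequences. Each of them is determined by $m$ consecutive terms, so $\rho$ is countable-to-one on $W^{(0)}$.

Define real sequences $w^{\Delta_\pm}$ by the following sums over roots of $f$:
\begin{align*}
w^{\Delta_+}_n&=
\begin{cases}
\phantom{-}\sum_{|\omega|<1}\omega^{n-1}/f'(\omega)&\textup{if}\enspace n\ge1,\\
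-\sum_{|\omega|\ge1}\omega^{n-1}/f'(\omega)&\textup{if}\enspace n\le0,
\end{cases}
\\
w^{\Delta_-}_n&=w^{\Delta_+}_n+\textstyle\sum_{|\omega|=1}\omega^{n-1}/f'(\omega).
\end{align*}
By the partial fraction decomposition of $1/f$, the operator $f(\bar\sigma)$ sends both of them to the indicator function of $\{0\}$. Both are bounded, and $w^{\Delta_+}_n$ and $w^{\Delta_-}_{-n}$ decay exponentially as $n\to\infty$. For $v$ in the group $\ell^\infty(\ZZ,\ZZ)$ of bounded integer sequences, the series
$$
\bar\xi^*(v)=\sum_{n\ge0}v_n\bar\sigma^{-n}w^{\Delta_-}+\sum_{n<0}v_n\bar\sigma^{-n}w^{\Delta_+}
$$
therefore converges in each coordinate. The map $\bar\xi^*$ is continuous on norm-bounded sets, and
\begin{equation}
\label{eq:inverse}
\bar\xi^*(v)\in\ell^*,\qquad f(\bar\sigma)\bar\xi^*(v)=v.
\end{equation}
Nothing else about $\bar\xi^*$ will be needed. By \eqref{eq:inverse},
$$
\mathsf d(v)=\bar\sigma\bar\xi^*(v)-\bar\xi^*(\bar\sigma v)
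$$
lies in $W^{(0)}$; this is $\mathsf d(1,v)$ in the notation of \cite{LS}. On $\tilde Y=\ell^\infty(\ZZ,\ZZ)\times W^{(0)}$ we define
$$
\tilde\sigma(v,w)=(\bar\sigma v,\bar\sigma w+\mathsf d(v)),\qquad\tilde\xi(v,w)=\rho(\bar\xi^*(v)+w).
$$
Again by \eqref{eq:inverse}, the map
\begin{equation}
\label{eq:coordinates}
(v,w)\mapsto y=\bar\xi^*(v)+w
\end{equation}
is a Borel isomorphism from $\tilde Y$ onto $\{y\in\ell^*:f(\bar\sigma)y\in\ell^\infty(\ZZ,\ZZ)\}$, with inverse given by $v=f(\bar\sigma)y$ and $w=y-\bar\xi^*(v)$. \emph{It turns $\tilde\sigma$ into the shift $\bar\sigma$, and $\tilde\xi$ into $\rho$.}

\begin{defi}
\label{d:bounded}
A shift-invariant probability measure $\nu$ on $\ell^\infty(\ZZ,\ZZ)$ is \emph{weakly $\mathsf d$-bounded} if there is a Borel map $\mathsf b\colon\ell^\infty(\ZZ,\ZZ)\longrightarrow W^{(0)}$ with
\begin{equation}
\label{eq:b}
\mathsf d(v)=\mathsf b(\bar\sigma v)-\bar\sigma\mathsf b(v)\quad\textup{for $\nu$-a.e. $v$}.
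\end{equation}
For any such $\mathsf b$ we put $\xi^*_{\mathsf b}(v)=\rho(\bar\xi^*(v)+\mathsf b(v))$.
\end{defi}

The definition in \cite[Definition 4.14]{LS} lists three equivalent conditions. The one above is the condition through which $\xi^*_{\mathsf b}$ is defined, and we shall not use the other two.

We note in passing that the coordinates \eqref{eq:coordinates} give \cite[Theorem 1.1]{LS} at once, with equality in place of central equivalence. The lift in the proof is the one used in \cite{LS}.

\begin{prop}
\label{p:onto}
Every $\alpha$-invariant probability measure $\mu$ on $X$ equals $\tilde\xi_*\tilde\mu$ for a compactly supported $\tilde\sigma$-invariant probability measure $\tilde\mu$ on $\tilde Y$.
\end{prop}

\begin{proof}
Sending $x\in X$ to its lift in $[0,1)^\ZZ$ is an equivariant Borel section of $\rho$. The image of $\mu$ under this section is shift-invariant, projects to $\mu$, and is carried by the compact set $[0,1]^\ZZ\cap\rho^{-1}(X)$. On this set the inverse of \eqref{eq:coordinates} is defined and continuous, and it transports the lifted measure to the required $\tilde\mu$.
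\end{proof}

\section{Beta-shifts and their lifts}
\label{s:beta}

From now on $\beta$ is a Salem number and $f$ is its minimal polynomial. Let $T_\beta t=\beta t\pmod1$ on $[0,1)$. The \emph{beta-expansion} $e_\beta(t)$ of $t\in[0,1)$ has the digits $e_\beta(t)_n=\lfloor\beta T_\beta^{n-1}t\rfloor$, $n\ge1$, and $V_\beta^+$ denotes the closure of the set of all these expansions. Writing $y^+=(y_1,y_2,\dots)$ for the \emph{future} of a two-sided sequence $y$, we put
$$
V_\beta=\{v\in\ZZ^\ZZ:(\bar\sigma^nv)^+\in V_\beta^+\enspace\textup{for every}\enspace n\in\ZZ\},\qquad\tilde Y_\beta=V_\beta\times W^{(0)}.
$$
Under \eqref{eq:coordinates} the space $\tilde Y_\beta$ becomes the shift-invariant Borel set
$$
W_\beta=\{y\in\ell^*:f(\bar\sigma)y\in V_\beta\}\subset\RR^\ZZ.
$$

We need a single classical fact about beta-shifts (cf. \cite{Parry}): the continuous map
$$
\eta_\beta\colon V_\beta^+\longrightarrow[0,1],\qquad\eta_\beta(a)=\sum_{n\ge1}a_n\beta^{-n},
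$$
is at most two-to-one. Indeed, if $e_\beta(t_j)\to a$, then $t_j=\eta_\beta(e_\beta(t_j))$ tends to $t=\eta_\beta(a)$. Each digit of $e_\beta$ is a right-continuous step function, so $a$ is either $e_\beta(t)$ or $\lim_{s\uparrow t}e_\beta(s)$.

\begin{lemm}
\label{l:future}
The sequences $y\in W_\beta$ with prescribed coordinates $y_1,\dots,y_m$ have at most two different futures $y^+$.
\end{lemm}

\begin{proof}
Write $f=(u-\beta)g$ with $g=g_0+\dots+g_{m-1}u^{m-1}\in\RR[u]$, and put $v=f(\bar\sigma)y$ and $z=g(\bar\sigma)y$. Then $v_n=z_{n+1}-\beta z_n$. Since $z$ grows at most linearly,
$$
\eta_\beta(v^+)=\sum_{n\ge1}\bigl(z_{n+1}\beta^{-n}-z_n\beta^{-(n-1)}\bigr)=-z_1=-(g_0y_1+\dots+g_{m-1}y_m).
$$
This leaves at most two possibilities for $v^+$. For each of them the equations $f_0y_n+\dots+f_my_{n+m}=v_n$, $n\ge1$, determine $y_{m+1},y_{m+2},\dots$ in turn.
\end{proof}

\section{Fibres and invariant measures in the Salem case}
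\label{s:proof}

For every integer $M\ge1$ we consider the set
$$
B_M=\{y\in W_\beta:|y_j|\le M\enspace\textup{for}\enspace j=1,\dots,m\}
$$
and the lower frequency
$$
D_M(y)=\liminf_{N\to\infty}\frac1N\sum_{n=1}^N1_{B_M}(\bar\sigma^{-n}y)
$$
with which a point $y\in W_\beta$ has visited it in the past. Both theorems rest on the following inequality.

\begin{lemm}
\label{l:count}
For every $x\in X$ and $M\ge1$,
\begin{equation}
\label{eq:count}
\sum_{y\in W_\beta\cap\rho^{-1}(x)}D_M(y)\le2(2M+1)^m.
\end{equation}
\end{lemm}

\begin{proof}
Let $F\subset W_\beta\cap\rho^{-1}(x)$ be finite. For all large $n$ the futures $(\bar\sigma^{-n}y)^+=(y_{1-n},y_{2-n},\dots)$, $y\in F$, are distinct. If $\bar\sigma^{-n}y\in B_M$, then each of the first $m$ terms of this future lies in $[-M,M]$ and is prescribed modulo $1$ by $x$, so it has at most $2M+1$ possible values. By Lemma \ref{l:future},
$$
\sum_{y\in F}1_{B_M}(\bar\sigma^{-n}y)\le2(2M+1)^m
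$$
for all large $n$. Averaging over $n$ gives $\sum_{y\in F}D_M(y)\le2(2M+1)^m$.
\end{proof}

\begin{lemm}
\label{l:Z}
The Borel set $Z=\{y\in W_\beta:D_M(y)>0\enspace\textup{for some}\enspace M\}$ has the following properties.
\begin{enumerate}
\item $Z\cap\rho^{-1}(x)$ is countable for every $x\in X$;
\item $Z+W^{(0)}=Z$;
\item $P(Z)=1$ for every shift-invariant probability measure $P$ on $W_\beta$.
\end{enumerate}
\end{lemm}

\begin{proof}
For each $M$ the sum \eqref{eq:count} has only countably many nonzero terms, which proves (1). If $y\in W_\beta$ and $w\in W^{(0)}$, then $y+w\in W_\beta$ and $D_{M+K}(y+w)\ge D_M(y)$ for every integer $K\ge\|w\|_\infty$, which proves (2). Finally, $1_Z\ge D_M$, so Birkhoff's ergodic theorem gives $P(Z)\ge\int D_M\,dP=P(B_M)$. This tends to $1$ as $M\to\infty$.
\end{proof}

The next lemma is a standard fact, which \cite{LS} leaves as an exercise. We include a proof for completeness.

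\begin{lemm}
\label{l:entropy}
Let $\phi\colon(Y,P,T)\longrightarrow(X,\mu,\alpha)$ be a factor map between automorphisms of standard probability spaces. If $\phi$ is countable-to-one on a set of full measure, then $h_P(T)=h_\mu(\alpha)$.
\end{lemm}

\begin{proof}
Let $P=\int P_x\,d\mu(x)$ be the disintegration over $\phi$. The Abramov--Rokhlin formula (\cite{AR}; cf. \cite[Chapter 4]{Dow}) states that
$$
h_P(T)=h_\mu(\alpha)+\sup_{\mathcal Q}\,\lim_{n\to\infty}\int\frac1nH_{P_x}(\mathcal Q^n)\,d\mu(x),
$$
where $\mathcal Q$ runs through the finite Borel partitions of $Y$ and $\mathcal Q^n=\bigvee_{k=0}^{n-1}T^{-k}\mathcal Q$. Almost every $P_x$ is purely atomic. If $r$ of its atoms have total mass $\ge1-\varepsilon$, then $H_{P_x}(\mathcal Q^n)\le\log(r+1)+\varepsilon n\log|\mathcal Q|$. Hence the integrands tend to $0$ almost everywhere. As they are bounded by $\log|\mathcal Q|$, so do the integrals.
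\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entropy}]
In the coordinates \eqref{eq:coordinates}, $\tilde\mu$ is a shift-invariant probability measure on $W_\beta$ and $\tilde\xi$ is $\rho$. By Lemma \ref{l:Z}, $\rho$ is countable-to-one on the set $Z$ of full measure, so Lemma \ref{l:entropy} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Define $\iota\colon V_\beta\longrightarrow W_\beta$ by $\iota(v)=\bar\xi^*(v)+\mathsf b(v)$. This map has the left inverse $f(\bar\sigma)$, and \eqref{eq:b} says that it commutes $\nu$-a.e. with the shift. Hence $P=\iota_*\nu$ is shift-invariant and $(W_\beta,P,\bar\sigma)$ is isomorphic to $(V_\beta,\nu,\bar\sigma)$. Since $\xi^*_{\mathsf b}=\rho\circ\iota$, the measure $\mu=\rho_*P$ is $\alpha$-invariant, and (3) is a special case of Theorem \ref{t:entropy}.

Put $V'=\iota^{-1}(Z)$, so that $\nu(V')=P(Z)=1$. If $v\in V'$ and $\xi^*_{\mathsf b}(v)\in x+X^{(0)}$, then $\rho(\iota(v)+w)=x$ for some $w\in W^{(0)}$, and $\iota(v)+w\in Z$ by Lemma \ref{l:Z} (2). Thus $v=f(\bar\sigma)(\iota(v)+w)$ belongs to the countable set $f(\bar\sigma)(Z\cap\rho^{-1}(x))$. This proves (1).

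A countable-to-one Borel map between standard Borel spaces has Borel image, by the Lusin--Novikov theorem \cite[Section 18]{Kechris}. So $E=\xi^*_{\mathsf b}(V')$ is a Borel set with $\mu(E)=1$. By (1) it meets every coset of $X^{(0)}$ in a countable set, and therefore $\{w\in W^{(0)}:x+\rho(w)\in E\}$ is countable for every $x\in X$. Choose a nonatomic probability measure $\kappa$ on $W^{(0)}\ne\{0\}$. Translation invariance of $\lambda_X$ and Fubini's theorem give
$$
\lambda_X(E)=\int_X\int_{W^{(0)}}1_E(x+\rho(w))\,d\kappa(w)\,d\lambda_X(x)=0,
$$
which proves (2).
\end{proof}

By Lemma \ref{l:Z} (2), $V'=\{v\in V_\beta:\bar\xi^*(v)\in Z\}$, so one set $V'$ serves for all $\nu$ and all $\mathsf b$. For ergodic measures, \eqref{eq:count} also bounds the size of the fibres.

\begin{coro}
\label{c:ergodic}
Suppose that the measure $\nu$ in Theorem \ref{t:main} is ergodic, and choose $M$ with $c=\nu(\iota^{-1}(B_M))>0$. Then there is a set of full $\nu$-measure which contains at most $2(2M+1)^m/c$ points of each fibre of $\xi^*_{\mathsf b}$.
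\end{coro}

\begin{proof}
By the ergodic theorem, $D_M\circ\iota=c$ on a set of full $\nu$-measure. Since $\iota$ is injective, the claim follows from \eqref{eq:count}.
\end{proof}

\begin{rema}
\label{r:general}
We have not used that $\beta$ is an algebraic integer, nor that its other conjugates lie in the closed unit disc. Theorems \ref{t:main} and \ref{t:entropy} therefore hold, with the same proofs, for every algebraic number $\beta>1$ which has a conjugate of absolute value $1$. Here $f$ is the minimal polynomial of $\beta$ over $\ZZ$, and $X$ is the torus or solenoid defined in Section \ref{s:coding}.
\end{rema}

\end{document}
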